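\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ball}{\mathbf{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pl}{pl}

\begin{document}
\title[Dilation matrices admitting Meyer bases]{A classification of dilation matrices admitting Meyer wavelet bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study orthonormal bases of ${\rm L}^2(\R^d)$ generated by finitely many band-limited Schwartz functions, each translated along a lattice of its own and dilated by the powers of a matrix $A$. Such bases are known to exist for expansive matrices with rational entries. If all generators are translated along $\Z^d$, they fail to exist for almost every $A$. We prove that in dimension $d\ge2$ \emph{every} real expansive matrix admits such a basis. At most $3d(d-1)+1$ different lattices are needed, and the wavelets belong to an ordinary multiresolution analysis over $\Z^d$. In dimension one, the dilation has to be rational no matter how many lattices are used. This yields a complete classification of the matrices $A\in{\rm GL}(d,\R)$ for which such bases exist. As an application, we obtain orthonormal wavelet expansions for all scales of anisotropic Besov spaces.
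\end{abstract}

\maketitle

\section{Introduction}

Let $A\in{\rm GL}(d,\R)$ be expansive, which means that its spectrum lies outside the closed unit disc. A basic problem of wavelet analysis is to find smooth and well-localized functions $\psi_1,\dots,\psi_L$ for which
\begin{equation}\label{eq:system}
 \psi_{\ell,j,\lambda}(x)=|\det A|^{j/2}\,\psi_\ell(A^jx-\lambda),\qquad 1\le \ell\le L,\ j\in\Z,\ \lambda\in\Lambda_\ell,
\end{equation}
is an orthonormal basis of ${\rm L}^2(\R^d)$. Here the $\Lambda_\ell$ are lattices, traditionally all equal to $\Z^d$. The model is the dyadic basis of Lemari\'e and Meyer \cite{LeMe}, whose generators have Fourier transforms in $C_c^\infty(\R^d\setminus\{0\})$. The question which other dilations allow well-localized wavelets goes back to Daubechies \cite{Dau}; see \cite{BoRz} for a survey.

Without regularity requirements, wavelets exist for all expansive matrices, by a theorem of Dai, Larson and Speegle \cite{DLS}. Meyer wavelets have been found only under arithmetic assumptions: by Auscher for rational dilations of the line \cite{Au92}, by Bownik and Speegle for integer $2\times2$ matrices \cite{BoSp}, and recently by Bownik for all rational expansive matrices \cite{Bo25}. For $\Lambda_\ell=\Z^d$, some such assumption is unavoidable. Chui and Shi \cite{ChSh} and Bownik \cite{Bo03D} ruled out well-localized wavelets for irrational dilations of the line. In any dimension, and for almost all $A$, the sum $\sum_\ell|\widehat\psi_\ell|^2$ has to be an indicator function \cite{Bo02}. Finally, it is shown in \cite{Bo25} that every real expansive matrix has a smooth band-limited multiresolution analysis, but that associated Meyer wavelets exist only if the matrix is rational.

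These restrictions matter for function spaces. Anisotropic Hardy and Besov spaces are defined for all expansive matrices \cite{Bo03,Bo05}, and Cheshmavar and F\"uhr \cite{ChFu} determined when two matrices give the same Besov spaces. By their classification, the scale of spaces determines the numbers $\ln|\mu|/\ln|\det A|$, where $\mu$ runs through the eigenvalues of $A$. Matrices similar to rational ones produce only countably many such tuples. For $d\ge2$, most Besov scales are therefore out of reach of the known orthonormal wavelet bases, even after passing to an equivalent matrix. One has had to use redundant systems \cite{Bo05}, or bases without exact dilation structure, as in Triebel's treatment of diagonal matrices \cite{Tr04}.

The purpose of this paper is to show that the arithmetic obstruction disappears for $d\ge 2$, once the lattices in \eqref{eq:system} are allowed to depend on $\ell$. \emph{Every real expansive matrix in dimension $d\ge2$ admits an orthonormal basis \eqref{eq:system} with $\widehat\psi_\ell\in C_c^\infty(\R^d\setminus\{0\})$, associated with a multiresolution analysis over $\Z^d$.} The number of different lattices is bounded in terms of $d$ alone. For instance, seven lattices suffice for dilation by $\pi$ in the plane, whereas no finite number of lattices suffices for dilation by $\pi$ on the line. Systems with several lattices are familiar from the theory of generalized shift-invariant systems \cite{HLW,FuLe}, but they do not seem to have been used for this problem. We do not classify the matrices for which a single lattice is enough, and we give no bound on the number $L$ of generators.

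\subsection{Overview of the paper}
We work on the Fourier side, with the orthogonal projections onto spaces that have an orthonormal basis of lattice translates of finitely many band-limited Schwartz functions. We call these projections \emph{free}. Section \ref{sec:free} collects their properties for commensurable lattices. This material is essentially known, and contains the mechanism behind the rational case \cite{Bo25}.

The main new ingredient is Theorem \ref{thm:relation} in Section \ref{sec:relation}. It provides a free projection for one lattice which is the sum of free projections for three other lattices, in general pairwise incommensurable. The theorem is a smooth version of an elementary dissection of a hexagon. Smoothing along the edges is done by the folding technique of Coifman and Meyer \cite{AWW}. Smoothing at the vertices is a homotopy problem, which we solve using quaternion multiplication.

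In Section \ref{sec:change} we apply this relation repeatedly, in order to pass from any lattice to any other within an arbitrarily thin frequency shell (Theorem \ref{thm:change}). Section \ref{sec:class} contains the main results, namely the existence theorem (Theorem \ref{thm:existence}) and the classification (Theorem \ref{thm:class}). In Section \ref{sec:besov} we show that the bases characterize the anisotropic Besov spaces for all parameters.

\section{Meyer bases and free projections}\label{sec:free}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle\xi,x\rangle}dx$. The open euclidean ball with center $x$ and radius $r$ is $\ball_r(x)$, and $\ball_r=\ball_r(0)$. Lattices have full rank, and $\Gamma^*$ is the dual lattice of $\Gamma$. A {\bf rational structure} is the $\Q$-span of a basis of $\R^d$. Any rational structure $V$ is dense in $\R^d$, and any finite subset of $V$ lies in a lattice $\Gamma\subset V$.

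\begin{definition}
Let $A\in{\rm GL}(d,\R)$. A {\bf Meyer basis} for $A$ is an orthonormal basis of ${\rm L}^2(\R^d)$ of the form \eqref{eq:system}, with $L<\infty$, lattices $\Lambda_1,\dots,\Lambda_L$, and $\widehat\psi_\ell\in C_c^\infty(\R^d\setminus\{0\})$ for all $\ell$.
\end{definition}

Given a subgroup $H\subset\R^d$, let $\mathcal A(H)$ be the $*$-algebra of all operators on ${\rm L}^2(\R^d)$ that are finite sums
\[
 Tg(\xi)=\sum_{h\in H}m_h(\xi)g(\xi-h),\qquad m_h\in C_c^\infty(\R^d).
\]
The $m_h$ are determined by $T$, as one sees by testing on functions with small support. We identify $T$ with the matrix $(T(\xi,\omega))_{\xi,\omega\in\R^d}$ given by $T(\xi,\xi-h)=m_h(\xi)$, all other entries being zero. Products and adjoints of operators correspond to those of matrices.

A {\bf smooth projection} is an orthogonal projection $P\in\mathcal A(\R^d)$. Its diagonal $\sigma_P(\xi)=P(\xi,\xi)$ takes values in $[0,1]$. We define the {\bf support} and the {\bf plateau} of $P$ by
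\[
 \supp P=\supp\sigma_P,\qquad \pl P={\rm int}\,\{\xi:\sigma_P(\xi)=1\}.
\]
If $\sigma_P(\xi)\in\{0,1\}$, all off-diagonal entries in the row and the column of $\xi$ vanish. In particular,
\begin{equation}\label{eq:order}
 \supp P\subset\pl P'\quad\Longrightarrow\quad P\le P'.
\end{equation}

\begin{definition}
Let $\Gamma$ be a lattice. A smooth projection $P\in\mathcal A(\Gamma)$ is {\bf $\Gamma$-free} if there are $N\ge0$ and {\bf generators} $g_1,\dots,g_N\in C_c^\infty(\R^d)$ such that
\[
 \sum_{\gamma\in\Gamma}g_m(\xi+\gamma)\overline{g_n(\xi+\gamma)}=\delta_{mn},\qquad
 P(\xi,\omega)=\sum_{n=1}^Ng_n(\xi)\overline{g_n(\omega)}
\]
for all $\xi\in\R^d$ and $\omega\in\xi+\Gamma$. Given a rational structure $V$, we call $P$ {\bf $V$-free} if it is $\Gamma$-free for some lattice $\Gamma\subset V$. It is {\bf free} if it is $V$-free for some $V$.
\end{definition}

\begin{remark}\label{rem:free}
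\begin{enumerate}
\item[(a)] By periodization, the two conditions say that the functions
\[
 {\rm vol}(\R^d/\Gamma)^{-1/2}e^{-2\pi i\langle\lambda,\cdot\rangle}g_n,\qquad \lambda\in\Gamma^*,\ 1\le n\le N,
\]
form an orthonormal basis of the range of $P$. These are the Fourier transforms of the $\Gamma^*$-translates of $N$ Schwartz functions. Note that $\supp g_n\subset\supp P$.
\item[(b)] If $\Gamma$ has index $\kappa$ in a lattice $\Gamma'$, a $\Gamma$-free projection is also $\Gamma'$-free. As generators one takes the $\kappa N$ functions $\kappa^{-1/2}e^{-2\pi i\langle\lambda,\cdot\rangle}g_n$, where $\lambda$ runs through representatives of $\Gamma^*/(\Gamma')^*$.
\item[(c)] It follows that orthogonal sums of $V$-free projections are $V$-free. If $P$ is $V$-free and $u\in I+\mathcal A(V)$ is unitary, then $uPu^*$ is $V$-free, with generators $ug_n$ for a sufficiently fine lattice.
\item[(d)] An invertible affine map $\xi\mapsto M\xi+b$ transports $V$-free projections to $MV$-free ones. In particular, translations and dilations by positive rational numbers preserve $V$-freeness. The tensor product of a $V$-free and a $V'$-free projection is $(V\times V')$-free.
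\end{enumerate}
\end{remark}

The next lemma combines passage to high multiplicity with matrix completion, as in \cite{Bo25}. The completion argument goes back to Gr\"ochenig \cite{Gr}; see also \cite{AsKa}.

\begin{lemma}\label{lem:difference}
If $P\le P'$ are $V$-free, then $P'-P$ is $V$-free.
\end{lemma}
\begin{proof}
Choose $\Gamma\subset V$ such that $P$ and $P'$ are $\Gamma$-free, with generators $g_1,\dots,g_M$ and $g_1',\dots,g_N'$. We may assume $P\ne P'$, so that $M<N$. By Remark \ref{rem:free}(b) we can arrange $N-M>d$. We have $g_m=\sum_na_{nm}g_n'$ for a smooth $N\times M$ matrix function $a$ on $\R^d/\Gamma$ with orthonormal columns. It suffices to complete $a$ to a smooth unitary matrix function, since the new columns then yield generators of $P'-P$.

We use induction on $M$, the case $M=0$ being trivial. The first column $v$ of $a$ maps a $d$-torus smoothly into a sphere of dimension $2N-1>d$. Hence it omits a unit vector $e$. The matrix
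\[
 U=I-\frac{(v-e)(v-e)^*}{1-e^*v}
\]
is smooth and unitary, and $Uv=e$. The other columns of $Ua$ take values in $e^\perp\cong\C^{N-1}$. We complete them there and apply $U^*$.
\end{proof}

The following statement is essentially the construction of multiresolution analyses in \cite{Bo25}. We include a short proof.

\begin{lemma}\label{lem:ball}
Let $V$ be a rational structure and $0<r<r'$. There is a $V$-free projection $P$ with $\ball_r\subset\pl P$ and $\supp P\subset\ball_{r'}$.
\end{lemma}
\begin{proof}
Since $V=M\Q^d$ for matrices $M$ arbitrarily close to the identity, it is enough to treat $V=\Q^d$. For $d=1$, pick a rational $\gamma\in(2r,2r')$. As single generator take a smooth cutoff $g$, equal to $1$ on $[-r,r]$ and supported in $(-r',r')$, with $\sum_{n\in\Z}|g(\cdot+n\gamma)|^2=1$.

For the induction step write $\xi=(x,y)\in\R\times\R^{d-1}$. Let $\delta>0$, and choose $n$ with $(n-1)\delta<r\le n\delta$. Put $R_0=0$. For $1\le i\le n$, let $R_i$ be $\Q^{d-1}$-free with $\ball_{i\delta}\subset\pl R_i$ and $\supp R_i\subset\ball_{(i+1)\delta}$. By \eqref{eq:order} and Lemma \ref{lem:difference}, the differences $R_i-R_{i-1}$ are mutually orthogonal $\Q^{d-1}$-free projections, supported in $\{(i-1)\delta\le|y|\le(i+1)\delta\}$.

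Let $a_i=(r^2-(i-1)^2\delta^2)^{1/2}$. Let $P_i$ be $\Q$-free with $(-a_i,a_i)\subset\pl P_i$ and $\supp P_i\subset(-a_i-\delta,a_i+\delta)$. Then
\[
 P=\sum_{i=1}^nP_i\otimes(R_i-R_{i-1})
\]
is $\Q^d$-free, and $\sigma_P=1$ on $\ball_r$. On $\supp P$ we have $|\xi|^2\le r^2+O(\delta)$, so it remains to take $\delta$ small.
\end{proof}

In general, freeness is a question about vector bundles over tori, as in the work of Packer and Rieffel \cite{PaRi}. In the plane it can be enforced by doubling.

\begin{lemma}\label{lem:double}
Let $V\subset\R^2$ be a rational structure and $P\in\mathcal A(V)$ a smooth projection. Given $b\in\R^2$, let $P^b(\xi,\omega)=\overline{P(\xi-b,\omega-b)}$. If $P$ and $P^b$ have disjoint supports, then $P+P^b$ is $V$-free.
\end{lemma}
\begin{proof}
Choose a lattice $\Gamma\subset V$ with $P\in\mathcal A(\Gamma)$. The ranges of $P$ on the spaces $\ell^2(\xi+\Gamma)$ form a smooth hermitian vector bundle $\mathcal E$ over $\R^2/\Gamma$. Its smooth sections are the functions $g\in C_c^\infty(\R^2)$ with $Pg=g$, and its smooth orthonormal frames are the systems of generators. The bundle belonging to $P+P^b$ is the sum of $\mathcal E$ and a translate of $\overline{\mathcal E}$, so its first Chern class vanishes. A complex vector bundle over the two-torus with this property is trivial.
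\end{proof}

\section{A relation between four lattices}\label{sec:relation}

Until Theorem \ref{thm:relation} we work in the plane. Fix $v\in\R^2\setminus\R e_1$, where $e_1=(1,0)$, and let
\[
 V_0=\Q^2,\qquad V_1=\Q e_1+\Q v .
\]
Let $0<\rho<1/10$. Since $V_1$ is dense, there is a point $t_1\in V_1-(1,1)$ in the open cone $\{|\xi_1|<-\xi_2/2\}$ with $|t_1|<\rho$. Put
\[
 t_0=0,\qquad t_2=t_1+(1,1),\qquad t_3=t_1+(-1,1).
\]
For $0\le k\le3$, let $V_k$ be the $\Q$-span of the differences of the three points $t_a$, $a\ne k$. These are rational structures, and for $k=0,1$ they are the given ones.

We refer to the indices $0,1,2,3$ as {\bf colors}. Whenever $k,l,m$ occur together, they denote the colors $1,2,3$ in some order. For distinct colors $i,j$ we define a vector $h_{ij}=h_{ji}\in V_i\cap V_j$, whose sign will not matter, by
\[
 h_{kl}=t_m,\qquad h_{0k}=\pm(t_l-t_m).
\]

The points $t_1,-t_3,t_2,-t_1,t_3,-t_2$ go counterclockwise around the origin. They are the vertices of a star-shaped hexagon contained in $\ball_2$, which is the union of the six triangles ${\rm conv}(0,t_l,-t_m)$, $l\ne m$. We give the color $k$ to the interior of ${\rm conv}(0,t_l,-t_m)$, and the color $0$ to the exterior of the hexagon. The figure has twelve edges and the seven vertices
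\[
 S=\{0,\pm t_1,\pm t_2,\pm t_3\}.
\]
Points lying on no edge are called {\bf regular}, and $c(\xi)$ denotes the color of a regular point. We need two properties of the figure.

First, the edges come in six pairs of translates,
\begin{equation}\label{eq:pairs}
 [0,t_m]=[-t_m,0]+t_m,\qquad [t_m,-t_l]=[t_l,-t_m]+(t_m-t_l).
\end{equation}
The two edges of a pair separate the same two colors $i,j$, and they differ by $\pm h_{ij}$. They are also exchanged by the symmetry $\xi\mapsto-\xi$ of the colored figure. Hence the colors $i,j$ lie on opposite sides for the two edges.

Second, going once counterclockwise around a vertex, one meets the following cycles of colors:
\begin{equation}\label{eq:cycles}
 0:\ (2,1,3,2,1,3),\quad \pm t_1:\ (0,2,3),\quad \pm t_2:\ (0,3,1),\quad \pm t_3:\ (0,1,2).
\end{equation}

We want to replace the indicator functions of the four colored regions by projections with smooth entries, where color $k$ may only use shifts from $V_k$. The following definition describes the local models.

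\begin{definition}
Let $X\subset\R^2$ be finite. A {\bf state} on $X$ is a quadruple $(p_0,\dots,p_3)$ of orthogonal projections on $\C^X$ with sum $I$, such that $p_i(x,y)=0$ unless $x-y\in V_i$. The set of states is denoted by $\Sigma(X)$. A coloring $X\to\{0,1,2,3\}$ is identified with the corresponding diagonal state.

Suppose that in some coloring the points $x,y$ have distinct colors $i,j$, and that $x-y\in\Q h_{ij}$. The {\bf swap} of $x$ and $y$ is the following path of states, parametrized by $\theta\in[0,\pi/2]$. On $\C^{\{x,y\}}$, let $p_i$ project onto $\cos\theta\,\delta_x+\sin\theta\,\delta_y$, and $p_j$ onto the orthogonal line. All other points keep their colors. At the end of the path, $x$ and $y$ have exchanged colors.
\end{definition}

Paths and homotopies in $\Sigma(X)$ are understood to be smooth as matrix-valued maps. We reparametrize them to be stationary near the ends of each parameter interval, so that they can be concatenated and the usual rules of homotopy apply. States on disjoint sets are combined by direct sums. We will use two rules.
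\begin{enumerate}
\item[(H1)] Swaps of disjoint pairs may be performed in any order, or simultaneously, without changing the homotopy class.
\item[(H2)] Let $X'\subset X$ lie in one coset of $\Q h_{ij}$. Two paths joining the same two colorings are homotopic if both keep a fixed coloring on $X\setminus X'$ and use only the colors $i,j$ on $X'$.
\end{enumerate}
Rule (H1) holds because the angles of the swaps can be varied independently in a cube. In (H2), both paths lie in a subset of $\Sigma(X)$ that is a complex Grassmannian, hence a simply connected manifold.

The next lemma gives a third rule, which involves all four colors. Define colorings $c_1,c_2,c_3$ of $(t_0,t_1,t_2,t_3)$ by
\[
 c_1=(1,0,3,2),\qquad c_2=(2,3,0,1),\qquad c_3=(3,2,1,0).
\]
One passes from $c_k$ to $c_l$ by swapping $t_0$ with $t_m$, and $t_k$ with $t_l$. Let $T^+$ be the resulting loop $c_2\to c_1\to c_3\to c_2$ of six swaps. Let $T^-$ be the corresponding loop on $(t_0,-t_1,-t_2,-t_3)$.

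\begin{lemma}\label{lem:quat}
The loops $T^+$ and $T^-$ are null-homotopic.
\end{lemma}
\begin{proof}
Let $q_0=1,q_1,q_2,q_3$ be the standard basis of the quaternions, and identify $q_a$ with $\delta_{t_a}$. For any purely imaginary unit quaternion $r$, the products $rq_0,\dots,rq_3$ form an orthonormal basis of $\R^4$, and thus of $\C^4$. Let $p_a(r)$ be the projection onto $\C\, rq_a$.

We have $\langle rq_a,q_a\rangle={\rm Re}\,r=0$. So $rq_a$ is supported on the three points $t_b$, $b\ne a$, whose differences lie in $V_a$. Therefore $r\mapsto(p_0(r),\dots,p_3(r))$ is a smooth map from the two-sphere into the set of states. It sends $q_k$ to $c_k$.

On the quarter circle from $q_k$ to $q_l$, the vectors $rq_0,rq_m$ span the plane of $q_k,q_l$, and $rq_k,rq_l$ span the plane of $q_0,q_m$. By (H1) and (H2), the image of this arc is homotopic to the two swaps leading from $c_k$ to $c_l$. Thus $T^+$ is homotopic to the image of a loop in the two-sphere, which is simply connected. The proof for $T^-$ is the same.
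\end{proof}

Along $T^\pm$, the origin runs once through $(2,1,3)$, and each of the other three points runs once through its cycle in \eqref{eq:cycles}. So \eqref{eq:cycles} looks like the composition of $T^+$ and $T^-$ at each point separately. After adding auxiliary points, this turns out to be sufficient.

\begin{lemma}\label{lem:vertex}
There are an absolute constant $C_0$ and a set $Y\subset\ball_{C_0}$ of at most $C_0$ regular points with the following property. Let $\gamma$ be a loop in $\Sigma(S)$ made of swaps, along which each point of $S$ runs once through its cycle in \eqref{eq:cycles}. Then $\gamma\oplus c|_Y$ is null-homotopic in $\Sigma(S\cup Y)$.
\end{lemma}
\begin{proof}
\emph{Step 1: Reservoirs.} A \emph{channel} consists of two colors $i<j$ and a coset of $\Q h_{ij}$ that meets $S$. There are at most $42$ channels. For each channel we choose a list of $72$ points of the coset, its \emph{reservoir}. All these points are chosen distinct and in the annulus $\{2<|\xi|<3\}$. A reservoir is at \emph{level} $n$ if its first $n$ points have color $i$ and the others have color $j$. Let $Y_0$ be the union of the reservoirs, and let $c_*$ be the coloring of $Y_0$ with all levels equal to $36$.

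Reservoirs allow us to recolor a single point $x\in S$. Let $i<j$, and suppose that the reservoir for $i,j$ and $x+\Q h_{ij}$ is at level $n$. If $x$ has color $i$, the \emph{letter} $(x:i\to j)$ is the swap of $x$ with point number $n+1$ of that reservoir; it raises the level by one. If $x$ has color $j$, the letter $(x:j\to i)$ is the swap with point number $n$; it lowers the level by one.

A \emph{word} is a sequence of letters, each starting from the current color of its point. Starting from $c_*$, every word of length at most $36$ can be carried out, and defines a path in $\Sigma(S\cup Y_0)$. We observe:
\begin{enumerate}
\item[(i)] Consecutive letters at different points of $S$ commute up to homotopy. This is (H1) if they use different channels, and (H2) otherwise.
\item[(ii)] The path $(x:i\to j)(x:j\to i)$ is null-homotopic, by (H2).
\item[(iii)] A swap of $x,y\in S$ with colors $i,j$ is homotopic to $(x:i\to j)(y:j\to i)$. Indeed, both letters use the same channel, so (H2) applies.
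\end{enumerate}
A word determines, for each $x\in S$, a walk in the set of colors. By (i) and (ii), its homotopy class depends only on the walks that remain after cancelling all backtracks $i\to j\to i$.

\emph{Step 2: The loop $\gamma\oplus c_*$ is null-homotopic.} Choose the base point of $\gamma$ so that the origin has color $2$. By (iii), $\gamma\oplus c_*$ is homotopic to a word of length $24$ whose walks are the cycles \eqref{eq:cycles}.

Let $w^\pm$ be a word of at most three letters, one per point, that changes the colors of $\pm t_1,\pm t_2,\pm t_3$ to those prescribed by $c_2$. Use (iii) to write $T^\pm$ as words of length $12$, and consider the word
\[
 w^+\,T^+\,(w^+)^{-1}\,w^-\,T^-\,(w^-)^{-1},
\]
of length at most $36$. It is null-homotopic by Lemma \ref{lem:quat}. Its walk at the origin runs twice through $(2,1,3)$. At $\pm t_k$, the step made by $w^\pm$, if any, joins two colors of the three-cycle in \eqref{eq:cycles}. So after cancelling backtracks, the walk runs once through that cycle, starting at the base color. By Step 1, the two words are homotopic.

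\emph{Step 3: Filling the reservoirs.} In the actual coloring $c$, all points of $Y_0$ have color $0$. It remains to find $Y\supset Y_0$ and a sequence of swaps in $Y$ that leads from $c|_Y$ to a coloring extending $c_*$. This deforms $\gamma\oplus c|_Y$ into a loop that is null-homotopic by Step 2.

Let $x\in Y_0$ with $c_*(x)=l\ne0$. Choose $k$ such that $(l,k)$ is one of $(1,2)$, $(2,3)$, $(3,2)$. Up to sign we have
\[
 h_{01}=(2,0),\quad h_{02}=(-1,1),\quad h_{03}=(1,1),\quad h_{12}=t_3,\quad h_{23}=t_1 .
\]
Hence the angles that $\R h_{0l}$ makes with $\R h_{0k}$ and with $\R h_{kl}$ are bounded below by an absolute constant. Moreover, no edge is parallel to $h_{0l}$. For $j\ne0$, let $Z_j$ be the open strip swept out by the lines of direction $h_{0j}$ through one open triangle of color $j$. We successively choose regular points
\begin{align*}
 y&\in(x+\Q h_{0l})\cap Z_k, & y'&\in(y+\Q h_{kl})\cap Z_l,\\
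 z&\in y+\Q h_{0k}\ \text{ with }c(z)=k, & z'&\in y'+\Q h_{0l}\ \text{ with }c(z')=l.
\end{align*}
Here we avoid the finitely many $y$ for which $y+\R h_{kl}$ contains an edge. Each choice is made from an infinite set, so all points can be taken different from those used before. The lower bounds on the angles show that $|y|$ and $|y'|$ are bounded by an absolute constant.

If $y$ has a color $j\ne0$, we first swap it with a new point of $y+\Q h_{0j}$ in the annulus $\{2<|\xi|<3\}$. We do the same for $y'$. Now $y$ and $y'$ have color $0$. We swap $z$ with $y$, then $z'$ with $y'$, then $y$ with $y'$, and finally $y$ with $x$. This gives $x$ the color $l$, using at most six new points and changing no other point of $Y_0$. Doing this for each $x$ completes the proof.
\end{proof}

We return to dimension $d\ge2$. For $t\in\R$, let $\Pi_t$ be the hyperplane $\{\xi\in\R^d:\xi_2=t\}$, and let $\lambda_{d-1}$ be Lebesgue measure on it. For a Borel set $N\subset\R^d$ we put
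\[
 \|N\|=\sup_{t\in\R}\lambda_{d-1}(N\cap\Pi_t).
\]

\begin{theorem}\label{thm:relation}
Let $d\ge2$, $v\in\R^2\setminus\R e_1$, and
\begin{equation}\label{eq:adjacent}
 V_0=\Q^d,\qquad V_1=(\Q e_1+\Q v)\times\Q^{d-2}.
\end{equation}
There is an absolute constant $C\ge1$ with the following property. For every $\eta>0$ there are rational structures $V_2,V_3$ and $V_k$-free projections $G_k$, $0\le k\le3$, such that
\[
 G_0=G_1+G_2+G_3
\]
and
\[
 \ball_1\subset\pl G_1,\qquad\supp G_0\subset\ball_C,\qquad\|\supp G_0\setminus\pl G_1\|\le\eta .
\]
\end{theorem}
\begin{proof}
We begin with $d=2$. Let $Y$ be given by Lemma \ref{lem:vertex}, and let $X=S\cup Y$. Choose $0<\epsilon<\rho$ so small that the closed discs $\overline{\ball_\epsilon(x)}$, $x\in X$, are disjoint, and each of them meets only the edges containing its center. Let $\Omega$ be the complement of the discs $\overline{\ball_{\epsilon/2}(x)}$, $x\in S$.

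\emph{Step 1: The edges.} For an edge $e$ with unit normal $\nu$, let
\[
 U_e=\Omega\cap\{\xi+s\nu:\ \xi\in e,\ |s|<\delta\}.
\]
For sufficiently small $\delta<\epsilon/2$, these twelve strips have disjoint closures, and $U_e$ meets $\ball_\epsilon(x)$ only if $x$ is an endpoint of $e$. For a pair $e,e+h$ in \eqref{eq:pairs}, we have $U_{e+h}=U_e+h$.

Fix a smooth increasing function $\theta$ with $\theta(s)=0$ for $s\le-\delta/2$ and $\theta(s)=\pi/2$ for $s\ge\delta/2$. When $\xi\in U_e$ crosses $e$, the points $\xi$ and $\xi+h$ exchange their colors. If $\xi$ has normal coordinate $s$, we put on $\{\xi,\xi+h\}$ the state that the corresponding swap has at angle $\theta(s)$. Every point of $\Omega$ outside the strips keeps its color. This defines four block diagonal projection matrices $P_0,\dots,P_3$, indexed by $\Omega$, with sum $I$. The functions $P_k(\xi,\xi-h)$ are smooth in $\xi$, and vanish unless $h$ belongs to a finite subset of $V_k$.

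\emph{Step 2: The vertices.} Let $\epsilon/2<|z|<\epsilon$. The translations in \eqref{eq:pairs} map endpoints to endpoints, so $X+z$ is a union of blocks. Hence the matrices $(P_k(x+z,y+z))_{x,y\in X}$ form a state $F(z)\in\Sigma(X)$, which depends smoothly on $z$.

Let $z$ run counterclockwise around a circle. On $Y$ the state is always $c|_Y$. On $S$, a swap takes place whenever $z$ passes the direction of an edge. Swaps that overlap in time concern disjoint pairs, since the strips are disjoint. By (H1), the loop is homotopic to a loop $\gamma\oplus c|_Y$ as in Lemma \ref{lem:vertex}, so it is null-homotopic. Consequently there is a smooth map $\widetilde F:\ball_\epsilon\to\Sigma(X)$ that agrees with $F$ for $|z|\ge3\epsilon/4$.

We now put the state $\widetilde F(z)$ on $X+z$ for all $|z|<\epsilon$, and keep the previous definition elsewhere. The resulting matrices $P_k$ are indexed by all of $\R^2$. They have smooth entries, and they are projections with sum $I$. Therefore
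\[
 G_0=I-P_0,\qquad G_k=P_k\quad(k=1,2,3)
\]
are smooth projections with $G_k\in\mathcal A(V_k)$ and $G_0=G_1+G_2+G_3$.

\emph{Step 3: The estimates.} The support of $G_0$ lies in $\ball_{C_0+3}$. The vertices of ${\rm conv}(0,t_2,-t_3)$ are within distance $\rho$ of $0$, $(1,1)$ and $(1,-1)$, and $X$ has at most $C_0+7$ points. Hence, for small $\epsilon$, the plateau of $G_1$ contains a disc whose radius is an absolute constant.

The set $\supp G_0\setminus\pl G_1$ is covered by the closures of the triangles of colors $2$ and $3$, of the strips, and of the discs $\ball_\epsilon(x)$, $x\in X$. These triangles and strips lie within distance $2\rho$ of the two diagonals and the two vertical sides of the square $[-1,1]^2$. None of these four segments is horizontal. Thus $\|\supp G_0\setminus\pl G_1\|=O(\rho)$, with an absolute constant.

Replace each $G_k$ by $G_k+G_k^b$, with one vector $b$ of length $2C_0+6$. By Lemma \ref{lem:double}, $G_k$ is now $V_k$-free. After a translation and a dilation by an absolute integer, we have $\ball_1\subset\pl G_1$. The other two estimates persist with different absolute constants. Taking $\rho$ small proves the theorem for $d=2$.

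\emph{Step 4: Higher dimensions.} For $d>2$, Lemma \ref{lem:ball} provides a $\Q^{d-2}$-free projection $R$ with $\ball_1\subset\pl R$ and $\supp R\subset\ball_{1+\rho}$. We use the projections $G_k\otimes R$. The set $\supp(G_0\otimes R)\setminus\pl(G_1\otimes R)$ is contained in
\[
 \big((\supp G_0\setminus\pl G_1)\times\ball_{1+\rho}\big)\cup\big(\supp G_0\times(\ball_{1+\rho}\setminus\ball_1)\big),
\]
whose sections by the $\Pi_t$ have measure $O(\rho)$, uniformly in $t$.
\end{proof}

\section{Changing the lattice of a free projection}\label{sec:change}

Theorem \ref{thm:relation} converts a small part of a $V_0$-free projection into a $V_1$-free one, with very little waste. We will perform this conversion in a thin shell around a compact set $K$, and then exchange the converted part with a part of $K$. This restores most of the shell, so that the procedure can be repeated until all of $K$ is converted.

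\begin{lemma}\label{lem:pump}
Let $d\ge2$, and let $V_0,V_1$ be as in \eqref{eq:adjacent}. Let $P$ be $V_0$-free, and let $K\subset\pl P$ be compact. Then there are rational structures $V_2,V_3$ and $V_k$-free projections $P_k$ such that
\[
 P=P_0+P_1+P_2+P_3,\qquad K\subset\pl P_1 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: Choice of constants.} The group $H=\Q\times\{0\}\times\Q^{d-2}$ is contained in $V_0\cap V_1$ and dense in $\Pi_0$. Choose a compact neighborhood $K'\subset\pl P$ of $K$, and let $U=\pl P\setminus K'$.

If $\Pi_t$ meets $K$, then it meets $U$, because a nonempty compact subset of $\Pi_t$ is not relatively open. For open sets, the measure of the section by $\Pi_t$ is lower semicontinuous in $t$. Hence there is $\mu>0$ with
\begin{equation}\label{eq:room}
 \lambda_{d-1}(U\cap\Pi_t)\ge3\mu\qquad\text{whenever }\Pi_t\cap K\ne\emptyset .
\end{equation}

Let $C$ be the constant of Theorem \ref{thm:relation}. A comparison of volumes gives a constant $C_1=C_1(d)$ with the following property. If $0<s\le a$, any $s/2$-separated subset of an axis-parallel cube of side $a$ has at most $C_1(a/s)^{d-1}$ points within distance $2Cs$ of a given $\Pi_t$. We choose $a>0$ with
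\begin{equation}\label{eq:a}
 C_1(4Ca)^{d-1}<\mu ,
\end{equation}
and write $K=K_1\cup\dots\cup K_n$ with compact sets $K_i$, each contained in such a cube. Finally, we choose $\eta>0$ with
\begin{equation}\label{eq:eta}
 2\eta\,C_1a^{d-1}\le\mu/n ,
\end{equation}
and take $V_2,V_3,G_0,\dots,G_3$ from Theorem \ref{thm:relation}.

By a \emph{splitting} we mean a decomposition $P=P_0+\dots+P_3$ into $V_k$-free projections, with $P_2$ and $P_3$ supported in $U$. Its \emph{defect} is the set
\[
 N=\pl P\setminus(\pl P_0\cup\pl P_1).
\]
We start with $P_0=P$ and $P_1=P_2=P_3=0$, for which $N=\emptyset$.

\emph{Step 2: One move.} Suppose we are given a splitting, a rational $s>0$, and points $x,x'$ with
\[
 x'-x\in H,\qquad\ball_s(x)\subset K',\qquad\ball_{Cs}(x')\subset U\setminus N .
\]
We construct a new splitting such that:
\begin{enumerate}
\item[(a)] $\ball_{s/2}(x)\subset\pl P_1$, and $\sigma_{P_1}$ has not decreased anywhere on $K'$;
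\item[(b)] the diagonals $\sigma_{P_k}$ are unchanged outside $\ball_s(x)\cup\ball_{Cs}(x')$;
\item[(c)] $\lambda_{d-1}(N\cap\Pi_t)$ has increased by at most $2\eta s^{d-1}$, and is unchanged if $\Pi_t$ has distance more than $Cs$ from $x$.
\end{enumerate}

Being connected, $\ball_{Cs}(x')$ lies in one of the disjoint open sets $\pl P_0$, $\pl P_1$. Suppose it lies in $\pl P_0$. Let $G_k'$ be the image of $G_k$ under $\xi\mapsto x'+s\xi$. Then $G_0'\le P_0$ by \eqref{eq:order}. We replace $P_0$ by $P_0-G_0'$, and $P_k$ by $P_k+G_k'$ for $k=1,2,3$. By Lemma \ref{lem:difference} and Remark \ref{rem:free}, this is again a splitting. The sections of the defect grow by at most $\eta s^{d-1}$. Thus in both cases we may assume $\ball_s(x')\subset\pl P_1$.

Let $s/2<s'<s$. Choose a real function $\theta\in C_c^\infty(\ball_{s'})$ equal to $\pi/2$ on $\ball_{s/2}$. Let $u\in I+\mathcal A(H)$ be the unitary that rotates by the angle $\theta(z)$ on each pair $\{x+z,x'+z\}$, $|z|<s$, and is the identity elsewhere. Both $\ball_s(x)$ and $\ball_s(x')$ lie in the plateau of $P_0+P_1$, so $u$ commutes with $P_0+P_1$. Since $H\subset V_0\cap V_1$, replacing $P_0,P_1$ by $uP_0u^*,uP_1u^*$ yields a splitting.

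Let $\sigma$ be the old value of $\sigma_{P_1}(x+z)$. The new values of $\sigma_{P_1}$ at $x+z$ and $x'+z$ are
\[
 \sigma\cos^2\theta(z)+\sin^2\theta(z)\qquad\text{and}\qquad\sigma\sin^2\theta(z)+\cos^2\theta(z),
\]
respectively. This gives (a), and (b) is clear. The part of the defect inside $\ball_{s/2}(x)$ is translated by $x'-x\in\Pi_0$, which does not affect the measures of the sections. Any further new defect lies in the two closed shells of radii $s/2$ and $s'$ around $x$ and $x'$. For $s'$ close to $s/2$, all sections of their union have measure at most $\eta s^{d-1}$. This proves (c).

\emph{Step 3: One round.} Suppose we are given a splitting with $\|N\|\le\mu$, and an index $i$. We show that finitely many moves achieve $K_i\subset\pl P_1$, while $\|N\|$ increases by at most $\mu/n$.

The set $U\setminus N$ is open. By \eqref{eq:room}, its sections by the hyperplanes $\Pi_t$ meeting $K$ have measure at least $2\mu$. As $s\downarrow0$, it is exhausted by the open sets
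\[
 U_s=\{\xi:\overline{\ball_{Cs}(\xi)}\subset U\setminus N\}.
\]
By lower semicontinuity and compactness, for all small $s$ we have $\lambda_{d-1}(U_s\cap\Pi_t)>\mu$ whenever $\Pi_t$ meets $K$. Fix such a rational $s\le a$, so small that $K+\ball_s\subset K'$. Let $\{x_1,\dots,x_J\}$ be a maximal $s/2$-separated subset of $K_i$. The balls $\ball_{s/2}(x_j)$ cover $K_i$.

We successively choose points $x_j'\in U_s\cap(x_j+H)$ at mutual distances greater than $2Cs$. To see that this is possible, let $\Pi_t$ be the hyperplane through $x_j$. At most $C_1(a/s)^{d-1}$ of the earlier points are within distance $2Cs$ of $\Pi_t$. Each of them excludes a closed subset of $\Pi_t$ of measure at most $(4Cs)^{d-1}$. By \eqref{eq:a}, a nonempty relatively open part of $U_s\cap\Pi_t$ remains, and it meets the dense set $x_j+H$.

The balls $\ball_{Cs}(x_j')$ are disjoint from each other and from $K'$. By (b), we can therefore perform the moves for $(x_1,x_1'),\dots,(x_J,x_J')$ one after another. By (a) we obtain $K_i\subset\pl P_1$. By (c) and \eqref{eq:eta}, $\|N\|$ increases by at most
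\[
 C_1(a/s)^{d-1}\cdot2\eta s^{d-1}\le\mu/n .
\]

Hence the rounds can be carried out for $i=1,\dots,n$ in turn. By (a), later rounds do not destroy what earlier ones have achieved, and we end with $K\subset\pl P_1$.
\end{proof}

\begin{theorem}\label{thm:change}
Let $d\ge2$, and let $V,V'$ be arbitrary rational structures in $\R^d$. Let $P$ be $V$-free and $P'$ be $V'$-free, with $\supp P'\subset\pl P$. Then $P-P'$ is an orthogonal sum of at most $3d(d-1)+1$ free projections.
\end{theorem}
\begin{proof}
Call a change of basis of $\R^d$ \emph{elementary} if it replaces one basis vector $b_k$ by $\alpha b_k+\beta b_i$, with $i\ne k$, $\alpha,\beta\in\R$ and $\alpha\ne0$. Up to a linear map, the rational structures spanned by the two bases are then of the form \eqref{eq:adjacent}. So Lemma \ref{lem:pump} applies to them.

Choose bases $(b_k)$ of $V$ and $(b_k')$ of $V'$ close to the standard basis. For $k=1,\dots,d$, expand $b_k'$ in the basis $b_1',\dots,b_{k-1}',b_k,\dots,b_d$. The coefficient of $b_k$ is close to $1$, hence nonzero. Adding the other terms one at a time, we replace $b_k$ by $b_k'$ in $d-1$ elementary changes. Thus $d(d-1)$ elementary changes lead from $V$ to $V'$.

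We apply Lemma \ref{lem:pump} to each change, with $K=\supp P'$, and continue with the summand $P_1$. This writes $P$ as the sum of $3d(d-1)$ free projections and one $V'$-free projection $P''$ with $\supp P'\subset\pl P''$. Projections whose sum is a projection are mutually orthogonal. Finally, $P''-P'$ is free by \eqref{eq:order} and Lemma \ref{lem:difference}.
\end{proof}

\section{Characterizing matrices that admit Meyer bases}\label{sec:class}

We can now prove the existence theorem.

\begin{theorem}\label{thm:existence}
Let $d\ge2$, and let $A\in{\rm GL}(d,\R)$ be expansive. Then there is a Meyer basis $(\psi_{\ell,j,\lambda})$ for $A$ with the following properties.
\begin{enumerate}
\item[(a)] At most $3d(d-1)+1$ of the lattices $\Lambda_\ell$ are distinct.
\item[(b)] There are $\varphi_1,\dots,\varphi_N$ with $\widehat\varphi_n\in C_c^\infty(\R^d)$ such that the translates $\varphi_n(\cdot-k)$, $1\le n\le N$, $k\in\Z^d$, form an orthonormal basis of the closed span of $\{\psi_{\ell,j,\lambda}:j<0\}$.
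\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Lemma 2.2]{Bo03}, there are an open ellipsoid $E$ centered at the origin and $r>1$ with $rE\subset A^TE$. Lemma \ref{lem:ball} and a linear change of variables give a $\Q^d$-free projection $\Phi_0$ with $E\subset\pl\Phi_0$ and $\supp\Phi_0\subset rE$. It is $n^{-1}\Z^d$-free for some $n\in\mathbb N$. Dilating $E$ and $\Phi_0$ by $n$, we may assume that it is $\Z^d$-free.

Let $\Phi_j$ be the image of $\Phi_0$ under $(A^T)^j$. Then $\supp\Phi_j\subset\pl\Phi_{j+1}$, so the $\Phi_j$ increase. Their supports shrink to the origin as $j\to-\infty$, and their plateaus exhaust $\R^d$ as $j\to\infty$. Hence, in the strong operator topology,
\[
 I=\sum_{j\in\Z}(\Phi_{j+1}-\Phi_j),\qquad\Phi_0=\sum_{j<0}(\Phi_{j+1}-\Phi_j).
\]

By Theorem \ref{thm:change}, $\Phi_1-\Phi_0$ is an orthogonal sum of at most $3d(d-1)+1$ free projections. Their supports do not meet $E$. Remark \ref{rem:free}(a) now provides functions $\psi_\ell$ with $\widehat\psi_\ell\in C_c^\infty(\R^d\setminus\{0\})$, and lattices $\Lambda_\ell$ as in (a), such that the Fourier transforms of the $\psi_{\ell,0,\lambda}$ form an orthonormal basis of the range of $\Phi_1-\Phi_0$. By dilation, those of the $\psi_{\ell,j,\lambda}$ do the same for $\Phi_{j+1}-\Phi_j$. This gives the Meyer basis, and the generators of $\Phi_0$ give (b).
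\end{proof}

The assumption $d\ge2$ is essential. For a single lattice, the following lemma is contained in \cite{Bo03D}. The second half of its proof is a version of the dimension function argument in \cite{Au95}.

\begin{lemma}\label{lem:line}
Let $d=1$ and $|a|>1$. If there is a Meyer basis for $a$, then $a$ is rational.
\end{lemma}
\begin{proof}
Let $P_{\ell,j}$ be the projection onto the closed span of the Fourier transforms of the $\psi_{\ell,j,\lambda}$, $\lambda\in\Lambda_\ell$. It is $a^j\Lambda_\ell^*$-free with one generator $g_{\ell,j}$, a multiple of $\widehat\psi_\ell(a^{-j}\cdot)$. The supports form a locally finite family in $\R\setminus\{0\}$, and therefore
\begin{equation}\label{eq:partition}
 \sum_{\ell,j}P_{\ell,j}(\xi,\omega)=\delta_{\xi\omega}\qquad(\xi,\omega\ne0).
\end{equation}

For a rational structure $V\subset\R$, let $I_V$ be the set of pairs $(\ell,j)$ with $a^j\Lambda_\ell^*\subset V$. Let $O_V$ be the union of the open sets $\{g_{\ell,j}\ne0\}$ over $I_V$. If $(\ell,j)$ and $(\ell',j')$ belong to different structures, the group $a^{-j}\Lambda_\ell+a^{-j'}\Lambda_{\ell'}$ is dense. By orthogonality, the Fourier transform of $g_{\ell,j}\overline{g_{\ell',j'}}$ vanishes on this group, so the product is zero. Thus the $O_V$ are disjoint, and by \eqref{eq:partition} they cover $\R\setminus\{0\}$. By connectedness, one of them contains $(0,\infty)$.

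Suppose that $a$ is irrational. Then $aO_V=O_{aV}$ is disjoint from $O_V$. This forces $a<0$ and $O_V=(0,\infty)$. Let $\Phi$ be the sum of the matrices $P_{\ell,j}$ with $(\ell,j)\in I_V$ and $j<0$. It is a projection matrix, and there is $M>0$ such that $\Phi(\xi,\omega)=0$ unless $0<\xi,\omega<M$. For such $\xi,\omega$, equation \eqref{eq:partition} expresses $\delta_{\xi\omega}-\Phi(\xi,\omega)$ through a fixed finite family of $P_{\ell,j}$ with $(\ell,j)\in I_V$ and $j\ge0$. So there is a lattice $\Gamma\subset V$ such that $\Phi(\xi,\omega)=0$ unless $\xi-\omega\in\Gamma$. Hence
\[
 D(\xi)=\sum_{\gamma\in\Gamma}\Phi(\xi+\gamma,\xi+\gamma)
\]
is the trace of a finite projection matrix, and thus an integer.

The function $\Phi(\xi,\xi)$ is continuous for $\xi\ne0$. It vanishes for $\xi<0$ and equals $1$ for small $\xi>0$. Therefore $D$ is locally constant outside $\Gamma$, and jumps by $+1$ at each point of $\Gamma$. This contradicts the periodicity of $D$.
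\end{proof}

\begin{theorem}\label{thm:class}
Let $A\in{\rm GL}(d,\R)$.
\begin{enumerate}
\item[(a)] If $d\ge2$, then $A$ admits a Meyer basis if and only if $A$ or $A^{-1}$ is expansive.
\item[(b)] If $d=1$, then $A$ admits a Meyer basis if and only if $A$ is rational and $|A|\ne1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The matrices $A$ and $A^{-1}$ have the same Meyer bases. Suppose that neither is expansive. Then $A^T$ has eigenvalues $\mu_1,\mu_2$, possibly equal, with $|\mu_1|\ge1\ge|\mu_2|$. Choose $\beta_1,\beta_2\ge0$, not both zero, with $|\mu_1|^{\beta_1}|\mu_2|^{\beta_2}=1$. Choose nonzero linear maps $f_i:\R^d\to\C$ with $f_i\circ A^T=\mu_if_i$.

The function $\chi=|f_1|^{\beta_1}|f_2|^{\beta_2}$ is continuous, unbounded and $A^T$-invariant. Given band-limited $\psi_1,\dots,\psi_L$, let $M$ bound $\chi$ on the supports of the $\widehat\psi_\ell$. Then the Fourier transforms of all functions \eqref{eq:system} vanish on the nonempty open set $\{\chi>M\}$, so the system is incomplete.

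Together with Theorem \ref{thm:existence} and Lemma \ref{lem:line}, this proves everything except existence in (b), which is Auscher's theorem \cite{Au92}. It also follows from the proof of Theorem \ref{thm:existence}: for rational $A$, both $\Phi_0$ and $\Phi_1$ are $\Q$-free, and Lemma \ref{lem:difference} replaces Theorem \ref{thm:change}.
\end{proof}

\begin{remark}
Several lattices are already necessary for $A=aI_d$, with $d\ge2$ and irrational $a>1$. Indeed, suppose that all $\Lambda_\ell^*$ lie in one rational structure $V$. Any two of the structures $a^jV$ are equal or intersect trivially. As in the proof of Lemma \ref{lem:line}, the open sets $O_{a^jV}$ then partition the connected set $\R^d\setminus\{0\}$. This is impossible, since $O_V$ and $O_{aV}=aO_V$ are nonempty and disjoint.
\end{remark}

\section{Anisotropic Besov spaces viewed as sequence spaces}\label{sec:besov}

Let $A$ be expansive, $\alpha\in\R$ and $0<p,q\le\infty$. Choose $\vartheta$ with $\widehat\vartheta\in C_c^\infty(\R^d\setminus\{0\})$ and $\sum_{j\in\Z}\widehat\vartheta((A^T)^j\xi)=1$ for $\xi\ne0$. Put $\vartheta_j=|\det A|^j\vartheta(A^j\cdot)$. The homogeneous Besov space $\dot B^\alpha_{p,q}(A)$ of \cite{Bo05} consists of the tempered distributions $f$, modulo polynomials, for which
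\begin{equation}\label{eq:besov}
 \big\|\big(|\det A|^{j\alpha}\|f*\vartheta_j\|_p\big)_{j\in\Z}\big\|_{\ell^q}<\infty .
\end{equation}
For the inhomogeneous space $B^\alpha_{p,q}(A)\subset\mathcal S'(\R^d)$, the terms with $j\le0$ are replaced by a single low-pass term.

The quantity \eqref{eq:besov} depends only on the restriction of $\widehat f$ to $\R^d\setminus\{0\}$. Conversely, every distribution on $\R^d\setminus\{0\}$ for which it is finite is the restriction of $\widehat f$ for some $f\in\dot B^\alpha_{p,q}(A)$. This is the description of Besov spaces as decomposition spaces in \cite[Section 5]{ChFu}, where the analogous statement for $B^\alpha_{p,q}(A)$ and distributions on $\R^d$ is also proved. With its help, the following theorem is obtained by standard arguments.

\begin{theorem}
Let $d\ge2$, let $A$ be expansive, and let $(\psi_{\ell,j,\lambda})$ and $(\varphi_n)$ be as in Theorem \ref{thm:existence}. For all $\alpha\in\R$ and $0<p,q\le\infty$, the map $f\mapsto(\langle f,\psi_{\ell,j,\lambda}\rangle)$ is an isomorphism from $\dot B^\alpha_{p,q}(A)$ onto the space of all families $(c_{\ell,j,\lambda})$ with finite quasi-norm
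\[
 \Big\|\Big(|\det A|^{j(\alpha+1/2-1/p)}\,\|(c_{\ell,j,\lambda})_{\ell,\lambda}\|_{\ell^p}\Big)_{j}\Big\|_{\ell^q}.
\]
The same holds for $B^\alpha_{p,q}(A)$, if the levels $j<0$ are replaced by the single level $(\varphi_n(\cdot-k))_{n,k}$. For $p,q<\infty$, these systems are unconditional bases of the respective spaces.
\end{theorem}
\begin{proof}
Let $g$ be a Schwartz function and $\Lambda$ a lattice. For all sequences $(c_\lambda)$, and all $f$ with $\supp\widehat f$ in a fixed compact set, we have
\begin{equation}\label{eq:pp}
 \Big\|\sum_{\lambda\in\Lambda}c_\lambda g(\cdot-\lambda)\Big\|_p\lesssim\|(c_\lambda)\|_{\ell^p},\qquad
 \big\|(\langle f,g(\cdot-\lambda)\rangle)_{\lambda\in\Lambda}\big\|_{\ell^p}\lesssim\|f\|_p .
\end{equation}
The first estimate is elementary. The second is a Plancherel--P\'olya inequality, and follows from the maximal inequality for band-limited functions \cite[Section 1.4]{Tr83}.

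Choose $J$ such that the Fourier transforms of $\psi_{\ell,j,\lambda}$ and $\vartheta_i$ have disjoint supports for $|i-j|>J$. For a family $c$, write
\[
 s_j(c)=|\det A|^{j(1/2-1/p)}\|(c_{\ell,j,\lambda})_{\ell,\lambda}\|_{\ell^p}.
\]
If $c$ is the coefficient family of $f$, then $c_{\ell,j,\lambda}=\sum_{|i-j|\le J}\langle f*\vartheta_i,\psi_{\ell,j,\lambda}\rangle$. Rescaling to $j=0$ and using \eqref{eq:pp}, we get $s_j(c)\lesssim\sum_{|i-j|\le J}\|f*\vartheta_i\|_p$. So the coefficient map is bounded.

Conversely, let $c$ have finite quasi-norm, and put $f_j=\sum_{\ell,\lambda}c_{\ell,j,\lambda}\psi_{\ell,j,\lambda}$. Then $f_j*\vartheta_i=0$ for $|i-j|>J$, and $\|f_j*\vartheta_i\|_p\lesssim s_j(c)$ otherwise, again by rescaling and \eqref{eq:pp}. The sum $\sum_j\widehat f_j$ is locally finite on $\R^d\setminus\{0\}$. By the result quoted from \cite{ChFu}, it is the restriction of $\widehat f$ for some $f\in\dot B^\alpha_{p,q}(A)$, whose quasi-norm is controlled by that of $c$. By orthonormality, $f$ has the coefficients $c$.

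For injectivity, let $\widehat g\in C_c^\infty(\R^d\setminus\{0\})$. The wavelet expansion of $g$ involves finitely many levels and has rapidly decaying coefficients, so it converges in $\mathcal S(\R^d)$. Hence a distribution with vanishing coefficients annihilates all such $g$, and is a polynomial.

The inhomogeneous case follows in the same way, since \eqref{eq:pp} also applies to the $\varphi_n$, and one may now test with all $\widehat g\in C_c^\infty(\R^d)$. The last assertion holds because the unit vectors form an unconditional basis of the sequence space when $p,q<\infty$.
\end{proof}

\end{document}
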